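# Subtype-Free Average Causal Effects and Their Heterogeneity: Identifiability and Sharp Bounds for Any Number of Subtypes

Claude

*Autonomous unpublished manuscript*

## Abstract

The subtype-free average causal effect (SF-ACE) of Sasson, Wang, Ogino and Nevo measures how an exposure affects one disease subtype among people who would never develop another. Their identification results cover two subtypes and require either subtype monotonicity or known switching probabilities. We remove these requirements. For any number of subtypes and any prescribed set of ways in which exposure may change disease status, we give a necessary and sufficient condition for identifiability, and sharp bounds when it fails. Our main result concerns the difference between two SF-ACEs, which measures etiologic heterogeneity and involves two different latent populations. We obtain its sharp bounds in closed form under every combination of subtype monotonicity, disease monotonicity and no monotonicity, with arbitrary covariates, on the difference and risk ratio scales. We also determine the joint identified set of all the effects. In contrast to pairwise comparisons, deciding whether all the effects can be equal is NP-hard when the number of subtypes is unbounded.

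## 1 Introduction

Molecular markers divide many diseases into mutually exclusive subtypes, and investigators often ask whether an exposure acts on these subtypes differently. The question is hard to pose causally because the subtypes compete. An exposure may create or prevent a case, but it may also change the subtype of a case that would have occurred anyway.

Sasson et al. (2022) addressed this difficulty through principal stratification (Frangakis and Rubin, 2002). Their Proposition 1 identifies the SF-ACE for two subtypes when exposure can neither prevent a case nor change its subtype. Their Propositions 2 and 3 express the effects through unidentified switching probabilities when this assumption is relaxed. These results leave open which assumptions are needed, and what the data determine without them.

We answer both questions for any number of subtypes. We first characterize the restrictions under which an SF-ACE is identifiable (Proposition 1) and bound each effect sharply (Proposition 2).

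Bounds on separate effects do not settle the heterogeneity question, because their endpoints may correspond to different joint distributions of the potential outcomes. Our main result, Proposition 3, gives the sharp bounds on the difference between two effects. Each bound is computed from at most 21 explicit distributions, whatever the number of subtypes and the covariate distribution.

Proposition 4 gives the joint identified set of any collection of effects under general restrictions. One might also hope for a tractable criterion for the global null hypothesis that all effects are equal. Proposition 5 shows that none exists unless P = NP.

Section 2 sets up the framework and Section 3 reviews related work. Section 4 states the results, and Section 5 applies them to published estimates for smoking and colorectal cancer. Section 6 discusses limitations. All proofs are in the Appendix.

## 2 Preliminaries

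Let $A$ be a binary exposure and $X$ a vector of baseline covariates with an arbitrary distribution. The potential outcomes $Y(0),Y(1)$ take values in $\{0,1,\dots,K\}$, where $0$ means disease-free and $1,\dots,K$ are the subtypes, $K\ge2$. Throughout we assume consistency, $Y=Y(A)$; weak ignorability, $A\perp Y(a)\mid X$ for $a=0,1$; and positivity, $0<\Pr(A=1\mid X)<1$. Write

$$p_j(x)=\Pr(Y=j\mid A=0,X=x),\qquad q_j(x)=\Pr(Y=j\mid A=1,X=x).$$

We usually omit $x$, use $\mathbb E$ for the average over $X$, and put $P_j=\mathbb Ep_j$ and $Q_j=\mathbb Eq_j$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $y_+=y\vee0$.

A *profile* is a value of $(Y(0),Y(1))$. A *table* $m=(m_{ij})$ is a distribution on profiles, with rows indexed by $Y(0)$.

**Assumption 1 (Permitted profiles).** $(Y(0),Y(1))\in G$, where $G$ is a known set that contains every profile $(j,j)$.

The assumptions of Sasson et al. (2022) form a special case.

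**Assumption 2 (Monotonicity pattern).** Each subtype $k$ is assigned one of three labels:

- *S-monotone*: $Y(0)=k$ implies $Y(1)=k$;
- *D-monotone*: $Y(0)=k$ implies $Y(1)\ne0$;
- *unrestricted*.

The set $G$ consists of all profiles not excluded by these labels.

Let $\mathcal M(x)$ be the set of tables supported on $G$ with row sums $p(x)$ and column sums $q(x)$. We suppose that the model is correct, so this set is almost surely nonempty. The population tables *compatible* with the observed distribution are

$$\mathcal M=\{\mathbb E\,m(X):\ m(\cdot)\text{ is measurable and }m(X)\in\mathcal M(X)\text{ a.s.}\}.$$

Indeed, ignorability forces these margins. Conversely, drawing the profile from $m(X)$, independently of $A$ given $X$, reproduces the observed distribution.

The SF-ACE for subtype $k$ compares $\Pr\{Y(1)=k\}$ with $\Pr\{Y(0)=k\}$ within the stratum $Y(0),Y(1)\in\{0,k\}$. To treat both scales together, define

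$$\tau_k=\frac{N_k}{D_k},\qquad N_k=m_{0k}-m_{k0},\qquad D_k=\begin{cases}m_{00}+m_{0k}+m_{k0}+m_{kk}&\text{(difference scale)},\\ m_{k0}+m_{kk}&\text{(RR scale)}.\end{cases}$$

On the difference scale $\tau_k$ is the SF-ACE. On the risk ratio (RR) scale it is the SF-ACE minus one. On either scale, the heterogeneity parameter of Sasson et al. is

$$\theta=\tau_1-\tau_2 .$$

Any other pair of subtypes is handled by relabeling.

*Sharp bounds* are the infimum and supremum over compatible tables at which the relevant denominators are positive. We suppose such a table exists, since otherwise the estimand is undefined. By convexity of $\mathcal M$, every value strictly between the sharp bounds is attained.

## 3 Review of existing approaches

### 3.1 Identification from support restrictions

Koch and Imai (2026) characterize the support restrictions that identify the joint distribution of finitely valued potential outcomes. They also show that a linear functional is identifiable exactly when its integrand is additive on the support. Proposition 1 is in the same spirit. It concerns ratios and their linear combinations, and its criterion can be read directly from the list of permitted profiles.

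### 3.2 Bounds on principal effects

Without monotonicity, a single SF-ACE is formally a survivor average causal effect, with the other subtypes in the role of death. Bounds for that effect go back to Zhang and Rubin (2003), and Long and Hudgens (2013) studied how covariates narrow them.

Khandamiryan and Semenova (2026) describe covariate-assisted identified sets for linear functionals through conditional linear programs. Closest to our work, Semenova, Khandamiryan and Korobka (2026) express the sharp bound on one principal effect as the root of an averaged conditional program, and estimate it efficiently. Proposition 2 solves the corresponding equation explicitly for the SF-ACE. Like them, we use the linearization of Dinkelbach (1967).

These results concern one linear functional or one ratio, whereas $\theta$ is a difference of ratios with different unidentified denominators. With finitely many covariate values, such parameters can be bounded numerically by polynomial programming (Duarte et al., 2024). We know of no earlier closed form, or of an earlier hardness result for the homogeneity hypothesis.

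We borrow several ideas from optimization. The reduction of a problem with two ratios to line segments is familiar in fractional programming; see Konno, Yajima and Matsui (1991). Proposition 4 uses edge directions in the manner of Onn and Rothblum (2004), and is related to the fiber polytopes of Billera and Sturmfels (1992). The use of one quadratic term to encode many binary choices in Proposition 5 is inspired by Matsui (1996).

## 4 The SF-ACE with any number of subtypes

### 4.1 Identifiability

A parameter is *identifiable* under $G$ if, for every observed distribution, it has the same value at all compatible tables where it is defined.

Fix a subtype $k$. If neither $(0,k)$ nor $(k,0)$ is permitted, then $\tau_k=0$. Otherwise, join two subtypes $i,j\ne k$ when $(i,j)\in G$ or $(j,i)\in G$, and call the connected components *classes*. A class $C$ can have four kinds of *link*:

$$0\to C,\qquad C\to0,\qquad k\to C,\qquad C\to k.$$

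For example, $k\to C$ means that $(k,j)\in G$ for some $j\in C$. Put $\Delta_C=\sum_{j\in C}(Q_j-P_j)$.

**Proposition 1.** *Let Assumption 1 hold, with $(0,k)\in G$ or $(k,0)\in G$.*

*(a) On the difference scale, $\tau_k$ is identifiable if and only if every class has at most one kind of link.*

*(b) On the RR scale, $\tau_k$ is identifiable if and only if every class with a link $k\to C$ or $C\to k$ has only one kind of link.*

*(c) When the respective condition holds,*

$$N_k=Q_k-P_k+\sum_{C:\,k\to C\text{ or }C\to k}\Delta_C,$$

$$D_k=\begin{cases}P_0+P_k-\sum_{C:\,0\to C\text{ or }k\to C}\Delta_C&\text{(difference scale)},\\[2pt] P_k-\sum_{C:\,k\to C}\Delta_C&\text{(RR scale)}.\end{cases}$$

*(d) When it fails, no linear combination of $\tau_1,\dots,\tau_K$ with a nonzero coefficient on $\tau_k$ is identifiable.*

Under a monotonicity pattern, every class has the link $0\to C$. If any subtype is not S-monotone, some class also has a link involving $k$. Hence exactly one of the $3^K$ patterns gives identifiability, namely S-monotonicity for all subtypes. For $K=2$, part (c) then recovers the formula $\tau_1=(Q_1-P_1)/(1-Q_2)$ of Sasson et al.

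Among general restrictions, S-monotonicity is not necessary. For $K=2$, we may permit both $(0,1)$ and $(1,0)$, together with any one of $(0,2)$, $(2,0)$, $(1,2)$ and $(2,1)$. With $(1,2)$, exposure can cause, prevent and switch subtype 1, and yet $\tau_1=(P_0-Q_0)/(1-Q_2)$ on the difference scale.

### 4.2 Sharp bounds for one subtype

Let $\underline n(x)$ and $\overline n(x)$ be the minimum and maximum of $N_k$ over $\mathcal M(x)$. Let $D^-(n)$ and $D^+(n)$ be the minimum and maximum of $D_k$ over the tables in $\mathcal M(x)$ with $N_k=n$.

Under Assumption 2, let $f_k$, $h_k$ and $g_k$ equal $p_k$ when subtype $k$ is labeled S-monotone, D-monotone and unrestricted, respectively, and zero otherwise. Put

$$\tilde p_k=p_k-f_k,\qquad \tilde q_k=q_k-f_k .$$

Both are nonnegative when the model is correct. A subscript $-k$ denotes a sum over the subtypes other than $k$.

**Proposition 2.** *Under Assumption 1, on either scale, the sharp bounds on $\tau_k$ are*

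$$\underline\tau_k=\begin{cases}\mathbb E\underline n\,/\,\mathbb ED^-(\underline n),&\mathbb E\underline n<0,\\ \mathbb E\underline n\,/\,\mathbb ED^+(\underline n),&\mathbb E\underline n\ge0,\end{cases}\qquad \overline\tau_k=\begin{cases}\mathbb E\overline n\,/\,\mathbb ED^-(\overline n),&\mathbb E\overline n>0,\\ \mathbb E\overline n\,/\,\mathbb ED^+(\overline n),&\mathbb E\overline n\le0.\end{cases}$$

*Here a positive number divided by zero is $\infty$, and $0/0$ is read as $1$ in the lower bound and $-1$ in the upper bound.*

*Under Assumption 2,*

$$\underline n=\max\{-g_k,\,-q_0,\,p_0-q_0-\tilde q_{-k}\},\qquad \overline n=\min\{\tilde q_k,\,p_0,\,p_0-q_0+g_{-k}\},$$

$$\big(D^-(n),D^+(n)\big)=\begin{cases}\big(R\vee(R_0^-+R_k^-),\ R_0^++R_k^+\big)&\text{(difference scale)},\\ \big(R_k^-\vee(R-R_0^+),\ R_k^+\big)&\text{(RR scale)},\end{cases}$$

*where $R=p_0+p_k-\tilde q_{-k}$ and*

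$$\begin{aligned}R_0^-&=\max\{0,\,n,\,n+q_0-g_{-k}\},& R_0^+&=p_0\wedge(q_0+n),\\ R_k^-&=f_k\vee(-n),& R_k^+&=p_k\wedge(q_k-n).\end{aligned}$$

Thus the numerator can always be optimized first, separately at each covariate value. The covariate values interact only through the sign of the averaged numerator.

### 4.3 Sharp bounds for etiologic heterogeneity

We give the upper bound $\overline\theta$. The lower bound follows by exchanging subtypes 1 and 2 and changing the sign. The formula has two ingredients.

**The best mixture of two tables.** For tables $m,m'$, put $m_w=(1-w)m+wm'$ and

$$\kappa_k=N_k(m')D_k(m)-N_k(m)D_k(m'),\qquad \phi(\cdot)=\sqrt{|\kappa_1|}\,D_2(\cdot)-\sqrt{|\kappa_2|}\,D_1(\cdot).$$

Suppose both denominators are positive at $m_{1/2}$. The derivative of $\theta(m_w)$ on $(0,1)$ is $\kappa_1/D_1(m_w)^2-\kappa_2/D_2(m_w)^2$. It has constant sign unless the affine function $\phi(m_w)$ changes sign. The supremum of $\theta$ on the open segment is therefore

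$$\psi(m,m')=\max\Big\{\lim_{w\downarrow0}\theta(m_w),\ \lim_{w\uparrow1}\theta(m_w),\ \theta(m_{w^*})\Big\},\qquad w^*=\frac{\phi(m)}{\phi(m)-\phi(m')},\tag{1}$$

where the third term is included only if $\phi(m)\phi(m')<0$.

If a denominator vanishes at $m_{1/2}$, set $\psi=+\infty$ when $D_1=0$, $N_1>0$ and $D_2>0$ there. Otherwise set $\psi=-\infty$.

**The candidate tables.** Let a subscript $*$ denote a sum over subtypes $3,\dots,K$. Define the following functions of $x$:

$$u_1=p_0-\tilde q_1-\tilde q_*,\qquad u_2=p_0-\tilde q_1,\qquad u_3=u_2+h_*,\qquad u_4=u_2+\tilde p_1,$$

$$v_1=q_0-g_2-g_*,\qquad v_2=q_0-g_2,\qquad v_3=v_2+\tilde q_2 .$$

For $z$ in the interval $\mathcal I=[(q_0-g_1-g_2-g_*)_+,\ p_0\wedge q_0]$, set

$$\begin{gathered}m_{00}=z,\qquad m_{01}=\tilde q_1\wedge(p_0-z),\qquad m_{02}=(u_1-z)_+,\\ m_{10}=(v_1-z)_+,\qquad m_{20}=g_2\wedge(q_0-z).\end{gathered}\tag{2}$$

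Put $T=\tilde p_1+\tilde p_2+\tilde p_*-q_0+z$ and, for $k=1,2$,

$$r_k=\tilde p_k-m_{k0},\qquad s_k=\tilde q_k-m_{0k},\qquad \bar b_k=r_k\wedge s_k,\qquad e_k=r_k+s_k-T.$$

The two remaining cells that enter $\theta$ are $m_{kk}=f_k+b_k$, $k=1,2$, with $(b_1,b_2)$ given in Table 1.

**Table 1.** Rules defining the candidate tables. On the RR scale, $z=u_1\vee v_1$ in every row. On both scales, a value of $z$ outside $\mathcal I$ is replaced by the nearest endpoint.

| Row | $(b_1,b_2)$ | Rules for $z$ on the difference scale |
|---|---|---|
| I | $(\bar b_1,\ \bar b_2)$ | $u_1\vee v_1\vee(u_2\wedge v)\vee(u\wedge v_2)$ for $u\in\{u_2,u_4,\infty\}$, $v\in\{v_2,v_3,\infty\}$ |
| II | $((\bar b_2+e_1)_+,\ \bar b_2)$ | $v_1\vee(u_2\wedge v_2)$, or $v_2$ |
| III | $((e_1)_+,\ \bar b_2\wedge(-e_1)_+)$ | $v_1$, or $v_1\vee(u_1\wedge v_2)$ |
| IV | $((e_1)_+,\ (e_2)_+)$ | $u_3\wedge v_1$, or $(u_1\wedge v_2)\vee(u\wedge v_1)$ for $u\in\{u_1,u_2,u_3\}$ |
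| V | $(\bar b_1\wedge(-e_2)_+,\ (e_2)_+)$ | $u_1$, or $u_1\vee(u_2\wedge v_1)$ |
| VI | $(\bar b_1,\ (\bar b_1+e_2)_+)$ | $u_1\vee(u_2\wedge v_2)$, or $u_2$ |

A *candidate* is obtained by choosing one rule, applying it at every $x$, and averaging over $X$. The proof shows that the seven specified cells extend to a compatible table. Let $\mathcal C$ be the list of candidates. It has 21 members on the difference scale and six on the RR scale.

If $\tau_1$ or $\tau_2$ is constant over the compatible tables, the sharp bounds on $\theta$ follow from Proposition 2 by subtraction. The next result covers every other case.

**Proposition 3.** *Let Assumption 2 hold, with any $K\ge2$ and any monotonicity pattern. Suppose neither $\tau_1$ nor $\tau_2$ is constant over the compatible tables. Then, on either scale, the sharp upper bound on $\theta$ is*

$$\overline\theta=\max_{m,m'\in\mathcal C}\psi(m,m').\tag{3}$$

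*If no subtype is unrestricted, then $z=q_0$ in every rule and $\overline\theta=\psi(m^{\rm II},m^{\rm III})$, where $m^{\rm II}$ and $m^{\rm III}$ are the candidates from rows II and III.*

For $K=2$, all rules within a row coincide, so six candidates suffice on both scales.

**Example.** Let $K=2$ with no monotonicity, and use the difference scale. In a covariate group of probability $2/3$, let $p=(1,0,0)$ and $q=(\frac14,\frac12,\frac14)$. In the rest of the population, let $p=q=(0,\frac12,\frac12)$. The compatible tables have $m_{11}=m_{22}=w/6$ with $0\le w\le1$, so

$$\tau_1=\frac2{3+w}\in\Big[\frac12,\frac23\Big],\qquad \tau_2=\frac1{2+w}\in\Big[\frac13,\frac12\Big].$$

Subtracting these sharp intervals gives $[0,\frac13]$, which does not exclude homogeneity. The sharp interval for $\theta$ is

$$\big[\tfrac16,\ 3-2\sqrt2\big]\approx[0.167,\ 0.172].$$

Its upper end is attained only at the interior point $w=\sqrt2-1$. It is irrational although the data are rational, so neither the mixtures nor the square roots in (1) can be dropped.

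### 4.4 Joint identification and global homogeneity

We return to a general set $G$. For a set $J$ of $r$ subtypes, let $\Pi(m)=(N_k,D_k)_{k\in J}\in\mathbb R^{2r}$. The hyperplanes orthogonal to the nonzero vectors in $\{-2,\dots,2\}^{2r}$ divide $\mathbb R^{2r}$ into finitely many open cones. Let $\mathcal W_r$ contain one point of each cone. This set depends only on $r$.

For $\eta\in\mathcal W_r$, let $m^\eta(x)$ maximize $\eta\cdot\Pi$ over $\mathcal M(x)$, which is an ordinary transportation problem. Put $m^\eta=\mathbb Em^\eta(X)$.

**Proposition 4.** *Under Assumption 1, on either scale,*

$$\Pi(\mathcal M)=\operatorname{conv}\{\Pi(m^\eta):\eta\in\mathcal W_r\}.$$

*The joint identified set of $(\tau_k)_{k\in J}$ consists of the ratios $(N_k/D_k)_{k\in J}$ at the points of this polytope with positive denominators. For $J=\{1,2\}$, formula (3) holds with $\mathcal C=\{m^\eta:\eta\in\mathcal W_2\}$.*

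In particular, the sharp bounds are attained when the denominators cannot vanish. On the difference scale this holds whenever $p_0+q_0>1$ with positive probability, as it does for a rare disease. The hypothesis $\tau_1=\tau_2$ is then compatible with the observed distribution exactly when $\underline\theta\le0\le\overline\theta$.

Taking $r=K$ describes all the effects at once, but the description grows quickly with $K$. The next result shows that the underlying problem is hard.

**Proposition 5.** *Suppose we are given $K$ and an observed distribution with finitely many covariate values and rational probabilities written in binary. It is NP-hard to decide whether some compatible table satisfies*

$$\tau_1=\tau_2=\dots=\tau_K.$$

*This holds on both scales, both when every subtype is unrestricted and when every subtype is D-monotone.*

## 5 Illustration with published estimates

Sasson et al. (2022) studied smoking and two colorectal cancer subtypes defined by microsatellite instability (MSI): non-MSI-high ($k=1$) and MSI-high ($k=2$). Their standardized total effects are 129.8 and 32.4 per 100,000, with risk ratios 1.19 and 1.39. These figures imply, per 100,000,

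$$(P_1,Q_1,P_2,Q_2)\approx(683,\ 813,\ 83,\ 115).$$

Table 2 evaluates our bounds at these marginal risks. It ignores sampling error. If the assumptions hold, using the covariate-specific risks could only narrow the intervals.

**Table 2.** Approximate bounds on $\theta$ on the difference scale, per 100,000.

| Subtype 1 | Subtype 2 | $\theta$ |
|---|---|---|
| S-monotone | S-monotone | $97$ |
| D-monotone | S-monotone | $[97,\ 162]$ |
| D-monotone | D-monotone | $[-70,\ 163]$ |
| unrestricted | unrestricted | $[-70,\ 330]$ |

At these values, the sign of $\theta$ survives switching from subtype 1 to subtype 2. It is lost once switching in the opposite direction is also permitted.

Compatibility also limits the range of a sensitivity analysis. In the second row $m_{12}\le Q_2-P_2$, so the switching probability $\lambda_1=m_{12}/P_1$ is at most about 0.05. The original analysis varied $\lambda_1$ up to 0.17 under these assumptions, and the upper part of that range is incompatible with the point estimates.

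## 6 Discussion

Among monotonicity patterns, the assumption under which the SF-ACE was first identified is the only one that identifies it. Under every other pattern, the information in the data about each effect and each pairwise contrast can still be written explicitly. For the global null hypothesis, Proposition 5 concerns exact decisions with growing $K$. It does not rule out approximations, or computation for a few subtypes.

Our results concern the population distribution. Under Assumption 2, the bounds depend on finitely many averages of piecewise linear functions of $p(X)$ and $q(X)$, so they can be estimated by standardization. We have not derived confidence intervals. Ties in the minima and maxima can make inference nonregular, and the methods of Khandamiryan and Semenova (2026) are a natural starting point. Missing subtype information and censoring also remain to be incorporated.

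## Appendix A Proofs

Section A.1 collects the tools. Sections A.2–A.6 prove Propositions 1–5 in order.

### A.1 Auxiliary facts

We use two standard facts about flows (Ahuja et al., 1993).

*Cycle decomposition.* A *cycle* is a matrix with entries in $\{0,\pm1\}$ in which each row and each column is either zero or has exactly one $+1$ and one $-1$. If $m,m'\in\mathcal M(x)$, then $m'-m$ is a positive combination of cycles whose nonzero entries have the same signs as the corresponding entries of $m'-m$. Adding any subset of these terms to $m$ therefore gives a table in $\mathcal M(x)$.

*Supply and demand.* Consider nonnegative row and column sums with equal totals. A nonnegative matrix with these sums and with support in a prescribed set exists if and only if each set of rows has total at most that of the columns it can reach.

All optimizers below can be chosen measurably in $x$. Each problem has finitely many basic solutions, each linear in the right-hand side, and we select the first that is feasible and optimal.

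We also use that $N_k\ge-D_k$ on both scales, and that $N_k\le D_k$ on the difference scale.

**Lemma A.1.** *Let $\mathcal C\subset\mathcal M$ be finite, and put $\Psi=\max_{m,m'\in\mathcal C}\psi(m,m')$. Then $\Psi\le\overline\theta$. If some mixture $m^\circ$ of $\mathcal C$ satisfies $N_1>t_1D_1$ and $N_2<t_2D_2$, then $\Psi>t_1-t_2$.*

*Proof.* For pairs covered by (1), convexity gives $\psi\le\overline\theta$. If $\psi=+\infty$ by convention, mix $m_{1/2}$ with a vanishing amount of a compatible table with positive denominators. This gives $\theta\to\infty$, proving the first claim.

Write $D_k^\circ=D_k(m^\circ)$. The hypothesis and $N_2\ge-D_2$ imply $D_2^\circ>0$. If $D_1^\circ=0$, every table in the mixture has $D_1=0\le N_1$. One of them has $N_1>0$ and one has $D_2>0$, so $\Psi=\infty$.

Now let $D_1^\circ>0$, and consider the linear program

$$\max_{\lambda\ge0}\ \sum_{m\in\mathcal C}\lambda_m\Big\{\frac{N_1(m)}{D_1^\circ}-\frac{N_2(m)}{D_2^\circ}\Big\}\quad\text{subject to}\quad\sum_{m\in\mathcal C}\lambda_mD_k(m)=D_k^\circ,\quad k=1,2.$$

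Its value is at least $\theta(m^\circ)>t_1-t_2$. If the value is finite, a basic optimal solution has at most two positive coordinates. Since $\theta$ is unchanged by rescaling a table, $\Psi\ge\theta(m^\circ)$.

If the value is infinite, some $m\in\mathcal C$ has $D_1(m)=D_2(m)=0$ and $N_1(m)D_2^\circ>N_2(m)D_1^\circ$. Hence some $m'\in\mathcal C$ satisfies

$$N_1(m)D_2(m')>N_2(m)D_1(m')\ge0 .$$

If $D_1(m')=0$, then $\psi(m,m')=\infty$ by convention. Otherwise $\theta(m_w)\to\infty$ as $w\downarrow0$. ∎

### A.2 Proof of Proposition 1

Let $F_{k\to C}$ be the total probability of the profiles forming the link $k\to C$, and similarly for the other links. Every table satisfies

$$\Delta_C=F_{0\to C}+F_{k\to C}-F_{C\to0}-F_{C\to k},\qquad N_k=Q_k-P_k+\sum_C(F_{k\to C}-F_{C\to k}),$$

and

$$D_k=\begin{cases}P_0+P_k-\sum_C(F_{0\to C}+F_{k\to C})&\text{(difference scale)},\\ P_k-\sum_CF_{k\to C}&\text{(RR scale)}.\end{cases}\tag{A.1}$$

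If a class has one kind of link, the first identity determines the probability of that link. This proves sufficiency in (a) and (b), and it proves (c).

For necessity, take two permitted profiles that form different kinds of link of one class $C$. On the RR scale, choose at least one that involves $k$. Construct a closed walk on $\{0,\dots,K\}$ that enters $C$ along the first profile, follows a simple path inside $C$, and leaves along the second. If its two endpoints outside $C$ differ, close the walk along a permitted profile between $0$ and $k$. Profiles may be traversed in either direction.

Put $\chi_{ij}=1$ on a profile $(i,j)$ traversed from $i$ to $j$, put $\chi_{ij}=-1$ on one traversed from $j$ to $i$, and set the other off-diagonal entries to zero. Because the walk is closed, row $i$ and column $i$ have the same off-diagonal sum. Choose $\chi_{ii}$ to make both totals zero. Then $\chi$ is supported on $G$ and has zero margins.

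We claim that $(N_k(\chi),D_k(\chi))\ne(0,0)$.

- If one link involves $0$ and the other involves $k$, then $N_k(\chi)=\pm1$.
- If the links are $k\to C$ and $C\to k$, then (A.1) gives $D_k(\chi)=\pm1$ on both scales.
- If they are $0\to C$ and $C\to0$, then $D_k(\chi)=\pm1$ on the difference scale.

Let $m$ be positive on all of $G$, and let the potential outcomes be independent of $X$. For small $|\varepsilon|$, the tables $m+\varepsilon\chi$ give the same observed distribution. The derivative of $\tau_k$ at $\varepsilon=0$ is

$$\{N_k(\chi)-\tau_k(m)D_k(\chi)\}/D_k(m).\tag{A.2}$$

It vanishes for at most one value of $\tau_k(m)$. Since $(0,k)$ or $(k,0)$ is permitted, $\tau_k$ takes infinitely many values on positive tables. We can thus choose $m$ so that (A.2) is nonzero, which proves necessity.

For (d), start from this $m$ and let $m_{jj}\to\infty$ for every subtype $j\ne k$. Expression (A.2) is unchanged, while its analogues for the other subtypes tend to zero. The linear combination therefore eventually has a nonzero derivative along $\chi$. Normalizing $m$ to total mass one preserves this. ∎

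### A.3 Proof of Proposition 2

Let $t\in[-1,1]$ on the difference scale and $t\ge-1$ on the RR scale. We first show that every cycle $\chi$ satisfies

$$N_k(\chi)>0\quad\Longrightarrow\quad N_k(\chi)-tD_k(\chi)\ge0.\tag{A.3}$$

Consider the difference scale. If $N_k(\chi)=2$, then $\chi_{0k}=1$ and $\chi_{k0}=-1$. This forces $\chi_{00}=\chi_{kk}=0$, so $D_k(\chi)=0$. If $N_k(\chi)=1$, exactly one of $\chi_{0k},\chi_{k0}$ is nonzero. Each of $\chi_{00},\chi_{kk}$ is zero or has the opposite sign, so $|D_k(\chi)|\le1$.

On the RR scale, $D_k(\chi)$ is part of a row sum and $D_k(\chi)+N_k(\chi)$ is part of a column sum. Both lie in $\{0,\pm1\}$, so $N_k(\chi)>0$ gives $D_k(\chi)\le0\le D_k(\chi)+N_k(\chi)$. Writing $N_k-tD_k=(N_k+D_k)-(1+t)D_k$ proves (A.3).

Take $m\in\mathcal M(x)$ and a maximizer $m^*$ of $N_k$, and decompose $m^*-m$ into cycles. None has $N_k<0$, since omitting it would improve on $m^*$. Add to $m$ only the terms with $N_k>0$. The resulting table has $N_k=\overline n$, and by (A.3) its value of $N_k-tD_k$ is at least that of $m$. Consequently

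$$N_k(m)-tD_k(m)\le\begin{cases}\overline n-tD^-(\overline n),&t>0,\\ \overline n-tD^+(\overline n),&t\le0.\end{cases}$$

If the claimed upper bound is finite, take $t$ equal to it. The right-hand side then has mean zero, so the bound is valid. The table that attains $\overline n$ and the indicated $D^\pm(\overline n)$ at every $x$ attains the bound when its denominator is positive. If its denominator is zero and its numerator is positive, mixtures give $\tau_k\to\infty$. In the case $0/0$ we have shown $\tau_k\le-1$, so $\tau_k=-1$.

Applying (A.3) to $-\chi$ gives in the same way

$$N_k(m)-tD_k(m)\ge\underline n-tD^\pm(\underline n),$$

with $D^+$ for $t\ge0$ and $D^-$ for $t<0$. This proves the lower bound when its denominator is positive. A zero denominator requires $\mathbb E\underline n\ge0$. On the difference scale, taking $t=1$ then gives $\tau_k=1$. On the RR scale, letting $t\to\infty$ gives $D_k=0$ on all of $\mathcal M$, which we excluded.

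Now impose Assumption 2. Let $R_0,R_k$ be the row sums of the block $\{0,k\}^2$, and let $n=N_k$. The column sums of the block are $R_0-n$ and $R_k+n$. Every table in $\mathcal M(x)$ satisfies

$$\begin{gathered}0\le R_0\le p_0,\qquad f_k\le R_k\le p_k,\qquad (q_0-g_{-k})_+\le R_0-n\le q_0,\\ 0\le R_k+n\le q_k,\qquad R_0+R_k\ge R,\qquad n\ge-g_k .\end{gathered}\tag{A.4}$$

These conditions are also sufficient. Fill the block with $m_{0k}=n_+$, $m_{k0}=(-n)_+$ and the implied diagonal entries, and place mass $f_j$ at $(j,j)$ for every other subtype. The remainder of rows $0$ and $k$ fits into the other columns because $R_0+R_k\ge R$. The remainder of column $0$ is at most $g_{-k}$, so the other unrestricted rows can supply it. The other rows can then supply the remainder of column $k$, because $R$ also equals $q_0+q_k-\tilde p_{-k}$. The mass left over may be coupled arbitrarily.

Conditions (A.4) say that $R_0\in[R_0^-,R_0^+]$, $R_k\in[R_k^-,R_k^+]$, $R_0+R_k\ge R$ and $n\ge-g_k$. This gives the formulas for $D^\pm$.

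The two intervals are nonempty exactly when

$$-(q_0\wedge p_k)\le n\le\min\{\tilde q_k,\,p_0,\,p_0-q_0+g_{-k}\}.$$

The inequality $R_0^++R_k^+\ge R$ is equivalent to $p_0-q_0-\tilde q_{-k}\le n\le p_0-q_0+\tilde p_{-k}$. Since $g_k\le p_k$ and $g_{-k}\le\tilde p_{-k}$, the formulas for $\underline n$ and $\overline n$ follow. ∎

### A.4 Proof of Proposition 3

Let $t_1,t_2$ be nonzero numbers, in $(-1,1)$ on the difference scale and in $(-1,\infty)$ on the RR scale. If subtype 2 is D-monotone, require $t_2>0$. Take $\alpha,\beta>0$ such that $\gamma=\alpha t_1$ and $\delta=\beta t_2$ are distinct. Note that $\delta<0$ implies $h_2=0$.

Steps 1–4 show that a single rule in Table 1, the same for all $x$, maximizes

$$\mathcal L(m)=\alpha(N_1-t_1D_1)+\beta(t_2D_2-N_2)=\sum_{i,j}\omega_{ij}m_{ij}$$

over $\mathcal M(x)$. On both scales,

$$\omega_{10}=-\alpha-\gamma,\qquad\omega_{11}=-\gamma,\qquad\omega_{20}=\beta+\delta,\qquad\omega_{22}=\delta .$$

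The triple $(\omega_{00},\omega_{01},\omega_{02})$ equals $(\delta-\gamma,\ \alpha-\gamma,\ \delta-\beta)$ on the difference scale and $(0,\alpha,-\beta)$ on the RR scale. All other coefficients are zero.

**Step 1: row 0 and column 0.** Remove the fixed masses $f_k$ from the diagonal. Every feasible table has $z=m_{00}\in\mathcal I$.

For a subtype $i$, the difference $\omega_{0j}-\omega_{ij}$ is positive for $j=1$, zero for $j\ge3$, and negative for $j=2$. Suppose $m_{0j}>0$ and $m_{ij'}>0$, where $j'$ precedes $j$ in the order $1,*,2$. Moving mass from these cells to $(0,j')$ and $(i,j)$ is permitted and strictly increases $\mathcal L$. An optimal table therefore allocates the mass $p_0-z$ of row 0 by filling the columns in the order $1,*,2$.

Similarly, for a subtype $j$, the difference $\omega_{i0}-\omega_{ij}$ is positive for $i=2$, zero for $i\ge3$, and negative for $i=1$. An optimal table draws the mass $q_0-z$ of column 0 from the unrestricted rows in the order $2,*,1$.

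These allocations give (2). They are feasible for every $z\in\mathcal I$, because $q_0-z\le\sum_kg_k\le\sum_k\tilde p_k$ and $p_0+\sum_k\tilde p_k=q_0+\sum_k\tilde q_k$.

**Step 2: the remaining block.** The residual mass $T$ may be coupled without restriction among the subtypes. We may merge subtypes $3,\dots,K$, since a merged table can be split proportionally. The block then has row sums $(r_1,r_2,r_*)$ and column sums $(s_1,s_2,s_*)$.

Subtract $b_1,b_2$ from the margins and forbid the cells $(1,1)$ and $(2,2)$. Only the row sets $\{1\}$ and $\{2\}$ fail to reach every column. By the supply and demand criterion, the feasible pairs are exactly

$$0\le b_1\le\bar b_1,\qquad0\le b_2\le\bar b_2,\qquad e_1\le b_1-b_2\le-e_2 .\tag{A.5}$$

The inequalities $r_1+r_2\le T$ and $s_1+s_2\le T$ give

$$e_1+e_2\le0,\qquad \bar b_2+e_1\le\bar b_1,\qquad \bar b_1+e_2\le\bar b_2.$$

Hence all six points in Table 1 satisfy (A.5), and every candidate is compatible. Points I and IV are the coordinatewise largest and smallest points of this polygon.

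Its edges are horizontal, vertical or of slope one. It follows that $-\gamma b_1+\delta b_2$ is maximized by the following row of Table 1:

| I | II | III | IV | V | VI |
|---|---|---|---|---|---|
| $\gamma<0<\delta$ | $0<\gamma<\delta$ | $0<\delta<\gamma$ | $\delta<0<\gamma$ | $\delta<\gamma<0$ | $\gamma<\delta<0$ |

Let $B(z)$ be this maximum, and let $\Phi(z)$ be the resulting value of $\mathcal L$. Both are continuous and piecewise linear. It remains to maximize $\Phi$ on $\mathcal I$.

**Step 3: slopes.** As $z$ increases, one column sum $s_j$ and one row sum $r_i$ of the block increase at unit rate. Away from breakpoints,

$$j=\begin{cases}2,&z<u_1,\\ *,&u_1<z<u_2,\\ 1,&z>u_2,\end{cases}\qquad i=\begin{cases}1,&z<v_1,\\ *,&v_1<z<v_2,\\ 2,&z>v_2,\end{cases}$$

and $\Phi'=\omega_{00}-\omega_{0j}-\omega_{i0}+B'$. We have $s_1=(z-u_2)_+$ and $r_2=h_2+(z-v_2)_+$. The case $i=2$ requires $g_2>0$, and hence $h_2=0$. We now compute $B'$.

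- **$j=2$.** All residual column mass lies in column 2, so $(b_1,b_2)=(0,r_2)$. Thus $B'=\delta\,1\{i=2\}$.

- **$j=*$.** Here $b_1=0$ and $s_2=\tilde q_2$. If $\delta>0$, then $b_2=r_2\wedge\tilde q_2$. If $\delta<0$, then $b_2=(e_2)_+$, which is zero for $i\ne2$ and constant for $i=2$. Thus $B'=\delta_+1\{i=2,\ z<v_3\}$.

- **$j=1$, $i=*$.** Both $\bar b_2$ and $e_1$ are constant, and $\bar b_2=0$ if $\delta<0$. So $b_2$ is constant. The value $b_1$ is constant if $\gamma>0$ and equals $\tilde p_1\wedge s_1$ if $\gamma<0$. Thus $B'=(-\gamma)_+1\{z<u_4\}$.

- **$j=1$, $i=1$.** Again $\bar b_2$ is constant, and it is zero if $\delta<0$. Now $e_1'=\bar b_1'=1$. If $\gamma<0$, then $B'=-\gamma$. In cases II and III, $B'\in\{0,-\gamma,-(\gamma\wedge\delta)\}$. In case IV, $e_1=z-u_3$, so $B'=-\gamma\,1\{z>u_3\}$.

- **$j=1$, $i=2$.** Both $e_1$ and $e_2$ are constant, and $\bar b_1',\bar b_2'\in\{0,1\}$. Hence $b_1',b_2'\in\{0,1\}$ and $B'\le(-\gamma)_++\delta_+$.

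**Step 4: the optimal $z$.** On the RR scale, we have $\gamma>-\alpha$ and $\delta>-\beta$. Substitution gives the following signs of $\Phi'$:

| | $i=1$ | $i=*$ | $i=2$ |
|---|---|---|---|
| $j=2$ | $+$ | $+$ | $0$ |
| $j=*$ | $+$ | $0$ | $-$ |
| $j=1$ | $\ge0$ | $-$ | $-$ |

So $\Phi$ is nondecreasing below $u_1\vee v_1$ and nonincreasing above it, as Table 1 requires.

On the difference scale, $|\gamma|<\alpha$ and $|\delta|<\beta$. The slope $\Phi'$ has the sign of the following entry:

| | $i=1$ | $i=*$ | $i=2$ |
|---|---|---|---|
| $j=2$ | $+$ | $\beta-\gamma$ | $-\gamma$ |
| $j=*$ | $\alpha+\delta$ | $\delta-\gamma$ | $-\beta-\gamma+\delta_+1\{z<v_3\}$ |
| $j=1$ | $\delta+\gamma_+1\{z<u_3\}$ | $\delta-\alpha+(-\gamma)_+1\{z<u_4\}$ | $-$ |

We list the entries $(j,i)$ that can be positive in each case.

- **I.** The first row, the first column and $(*,*)$ are positive. Entry $(*,2)$ is positive never, exactly when $z<v_3$, or always. Entry $(1,*)$ is positive never, exactly when $z<u_4$, or always.

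- **II.** The first column, $(2,*)$ and $(*,*)$ are positive, and $(1,*)$ may be.

- **III.** The first column is positive, and $(2,*)$ may be.

- **IV.** If $\gamma+\delta>0$, the first column is positive exactly when $z<u_3$, and $(2,*)$ may be positive. If $\gamma+\delta\le0$, then $(2,1)$ and $(2,*)$ are positive, and $(*,1)$ may be.

- **V.** The first row is positive, and $(*,1)$ may be.

- **VI.** The first row, $(*,1)$ and $(*,*)$ are positive, and $(*,2)$ may be.

In every case, apart from breakpoints, $\Phi'>0$ exactly when $z$ is below one of the thresholds in the corresponding row of Table 1. That threshold, truncated to $\mathcal I$, maximizes $\Phi$. The choice of rule depends only on $(\alpha,\beta,\gamma,\delta)$. Averaging over $X$ therefore gives

$$\max_{\mathcal M}\mathcal L=\max_{\mathcal C}\mathcal L.\tag{A.6}$$

By continuity, (A.6) holds for all $\alpha,\beta\ge0$.

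**Step 5: return to $\theta$.** Let $m\in\mathcal M$ have positive denominators. Neither effect is constant, so after an arbitrarily small perturbation within $\mathcal M$ we may assume $\tau_1(m)>-1$ and, on the difference scale, $\tau_2(m)<1$.

Choose admissible $t_1<\tau_1(m)$ and $t_2>\tau_2(m)$ arbitrarily close to these values. The sign requirement on $t_2$ is met because $\tau_2\ge0$ when subtype 2 is D-monotone. The vector

$$V=(N_1-t_1D_1,\ t_2D_2-N_2)$$

is coordinatewise positive at $m$. By (A.6), no nonnegative linear functional separates $V(m)$ from the closed convex set $\operatorname{conv}V(\mathcal C)-\mathbb R_+^2$. Hence $V(m)$ lies in this set, and some mixture of candidates has $V>0$.

Lemma A.1 gives $t_1-t_2<\Psi\le\overline\theta$. Letting $t_k\to\tau_k(m)$ and taking the supremum over $m$ proves (3).

Finally, suppose no subtype is unrestricted. Then $\mathcal I=\{q_0\}$ and both effects are nonnegative. After perturbation we may take $t_1,t_2>0$, so only cases II and III occur. The same argument applies to these two candidates. Lemma A.1 is not needed for them: their mixtures form one segment, and $V>0$ at a point of it implies $\psi(m^{\rm II},m^{\rm III})>t_1-t_2$. ∎

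### A.5 Proof of Proposition 4

Every cycle $\chi$ has $\Pi(\chi)\in\{-2,\dots,2\}^{2r}$, because each partial row sum lies in $\{0,\pm1\}$.

Fix $\eta\in\mathcal W_r$ and $m\in\mathcal M(x)$, and decompose $m-m^\eta(x)$ into cycles. By optimality, each cycle satisfies $\eta\cdot\Pi(\chi)\le0$. The same inequality holds for every $\eta'$ in the open cone containing $\eta$. Thus $m^\eta(x)$ maximizes $\eta'\cdot\Pi$ for all such $\eta'$.

Averaging over $X$ gives, for every $m\in\mathcal M$,

$$\eta'\cdot\Pi(m)\le\max_{\eta\in\mathcal W_r}\eta'\cdot\Pi(m^\eta).$$

This holds for a dense set of $\eta'$, and hence for all $\eta'$. So $\Pi(m)$ lies in the stated convex hull. The reverse inclusion follows from convexity of $\mathcal M$.

The last assertion follows from Lemma A.1, by letting $t_1\uparrow\tau_1(m)$ and $t_2\downarrow\tau_2(m)$. ∎

### A.6 Proof of Proposition 5

We reduce from MAX-CUT, which is NP-complete (Garey et al., 1976). Given a graph on $\{1,\dots,n\}$ with edge set $\mathcal E$ and an integer $\nu\ge1$, it asks whether some cut has at least $\nu$ edges.

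**Step 1: encoding cuts by one real number.** Put

$$L=n+2,\qquad a_j=3^{L-j},\qquad S_j=\sum_{j<i\le L}a_i,\qquad S=S_0 .$$

Then $2S_j=a_j-1$ for $1\le j\le L$. Define integers $\mu_1,\dots,\mu_L$ by $\sum_{i\ge j}\mu_i=4a_jS_j$. They satisfy $0\le\mu_j\le4a_jS_j\le2a_j^2$.

For $\sigma\in\{0,\pm1\}^L$ with zero set $Z$, let

$$F(\sigma,\xi)=(\xi-a\cdot\sigma)^2-\Big(\sum_{i\in Z}a_i\Big)^2+\sum_{i\in Z}\mu_i .$$

This function has two properties.

*(i) If $|\xi|\le S$, then $F(\sigma,\xi)\le0$ for some $\sigma$.*

Choose the coordinates successively, keeping $\xi_j=\xi-\sum_{i<j}a_i\sigma_i$ in the range $|\xi_j|\le a_j+S_j$. If $|\xi_j|\le a_j-S_j$, set $\sigma_j=\dots=\sigma_L=0$, which gives $F=\xi_j^2-(a_j-S_j)^2\le0$. Otherwise set $\sigma_j=\operatorname{sign}\xi_j$, so that $|\xi_{j+1}|\le S_j$. The procedure stops by $j=L$ because $S_L=0$.

*(ii) Let $\sigma^*\in\{\pm1\}^L$ satisfy $\sigma^*_{L}=-\sigma^*_{L-1}$, and let $\xi=a\cdot\sigma^*$. Then $F(\sigma,\xi)\ge0$ for all $\sigma$. If $\sigma$ differs from $\sigma^*$ in one of the first $n$ coordinates, then $F(\sigma,\xi)\ge1$.*

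We have $F(\sigma^*,\xi)=0$. For $\sigma\ne\sigma^*$, let $j$ be the first differing coordinate, and assume by symmetry that $\sigma_j^*=1$. If $\sigma_j=-1$, then $\xi-a\cdot\sigma\ge2a_j-2S_j>S_j\ge\sum_{i\in Z}a_i$, so $F>0$.

If $\sigma_j=0$, let $W=\{i>j:\sigma_i\ne0\}$ and $\rho=\sum_{i\in W}a_i$. Then $\xi-a\cdot\sigma\ge a_j-S_j-\rho>0$. Therefore

$$\begin{aligned}F&\ge(a_j-\rho-S_j)^2-(a_j-\rho+S_j)^2+4a_jS_j-\sum_{i\in W}\mu_i\\ &=\sum_{i\in W}(4a_iS_j-\mu_i)\ \ge\ 0 .\end{aligned}$$

The first inequality is strict if $j\le n$, since one of $\sigma^*_{L-1},\sigma^*_L$ equals $1$. As $F$ is an integer, (ii) follows.

Now define

$$\Gamma(\sigma,\xi)=2\nu F(\sigma,\xi)+\sum_{\{i,j\}\in\mathcal E}|\sigma_i-\sigma_j|-2\nu+1 .$$

If a cut with at least $\nu$ edges exists, encode it in the first $n$ coordinates of $\sigma^*$. By (ii), $\Gamma(\sigma,a\cdot\sigma^*)\ge1$ for all $\sigma$.

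If no such cut exists, the sum over edges is at most $2\nu-2$ on $\{\pm1\}^L$, and by convexity on the whole cube. By (i), every $\xi\in[-S,S]$ then has some $\sigma$ with $\Gamma(\sigma,\xi)\le-1$.

**Step 2: a geometric form.** On $\{0,\pm1\}^L$ we have $\sigma_i\sigma_j-1\{i,j\in Z\}=|\sigma_i+\sigma_j|-1$. Expanding $F$ gives

$$F=\xi^2-2\xi\,a\cdot\sigma+2\sum_{i<j}a_ia_j|\sigma_i+\sigma_j|+\sum_j(2a_j^2-\mu_j)|\sigma_j|-(a_1-S_1)^2 .$$

Hence

$$\Gamma=h(\sigma)-4\nu\xi\,a\cdot\sigma+2\nu\xi^2-C,$$

where $C$ is a positive integer and $h$ is a nonnegative integer combination of terms $|\sigma_i\pm\sigma_j|$ and $|\sigma_j|$.

Put $\ell=L+1$ and $\Lambda=3\nu S^2$. For $\eta=(\sigma,s)\in\mathbb R^\ell$, define

$$H(\eta)=h(\sigma)+\Lambda\sum_{j\le L}\big(|s+\sigma_j|+|s-\sigma_j|\big),\qquad y(\xi)=\big(4\nu\xi a,\ 2\nu\xi^2-C-2\Lambda L\big).$$

For $|\xi|\le S$ and nonzero $\eta\in\{0,\pm1\}^\ell$, the quantity $H(\eta)-y(\xi)\cdot\eta$

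- equals $\Gamma(\sigma,\xi)$ if $s=-1$;
- is at least $2\Lambda-4\nu S^2\ge1$ if $s=0$;
- is at least $4\Lambda L-6\nu S^2\ge1$ if $s=1$.

Write $H(\eta)=\sum_tU_t|\mathbf g_t\cdot\eta|$. Here the $U_t$ are positive integers, and each $\mathbf g_t$ has the form $\mathbf e_i-\mathbf e_j$, $\mathbf e_i+\mathbf e_j$ or $\mathbf e_j$ in terms of unit vectors. Let $U=\sum_tU_t$ and $M=13\nu US$.

For $o>0$, let $\mathcal Z_o$ be the Minkowski sum of the segments $[-U_t,U_t]\mathbf g_t$, with segments of the last two forms multiplied by $o$. Its support function is linear on each cone in which the signs of the $\eta_i$ and the order of the $|\eta_i|$ are fixed. These cones are generated by vectors in $\{0,\pm1\}^\ell$, so those vectors suffice to test membership in $\mathcal Z_o$.

On those vectors, the support function differs from $H$ by at most $2U|o-1|$. This is less than one when $|o-1|\le S/M$. By Step 1, the required cut exists if and only if

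$$y(\xi)\in\mathcal Z_{1+\xi/M}\quad\text{for some }\xi\in[-S,S].\tag{A.7}$$

**Step 3: the observed distribution.** Use $K=\ell+2$ subtypes, named $1,\dots,\ell,\ell',\ell''$. We specify unnormalized masses of covariate groups, each with exposure probability $1/2$.

A *group $(i,i';j,j')$ of capacity $u$* has mass $4u$, with $Y(0)$ uniform on $\{i,i'\}$ and $Y(1)$ uniform on $\{j,j'\}$. Its possible tables put mass $u+\zeta$ on each of $(i,j),(i',j')$ and mass $u-\zeta$ on each of $(i,j'),(i',j)$, where $|\zeta|\le u$.

Write $c_k=m_{0k}$ and $b_k=m_{kk}$. We use the groups below. The last column shows the change in the vector $c-ob$ per unit of $\zeta$.

| Purpose | Group | Capacity | Change in $c-ob$ |
|---|---|---|---|
| $\mathbf g_t=\mathbf e_i-\mathbf e_j$ | $(0,\ell';i,j)$ | $U_t$ | $\mathbf g_t$ |
| $\mathbf g_t=\mathbf e_i+\mathbf e_j$ | $(i,j;i,j)$ | $U_t$ | $-o\,\mathbf g_t$ |
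| $\mathbf g_t=\mathbf e_j$ | $(j,\ell';j,\ell'')$ | $U_t$ | $-o\,\mathbf g_t$ |
| first extra group | $(0,\ell;\ell',\ell)$ | $2\nu MS$ | $\mathbf e_{\ell'}-(1+o)\mathbf e_\ell$ |
| second extra group | $(\ell,\ell'';\ell,\ell'')$ | $10\nu MS$ | $-o(\mathbf e_\ell+\mathbf e_{\ell''})$ |

Add groups with deterministic profiles $(0,k)$ and $(k,k)$ so that, when every $\zeta$ is zero, the totals are

$$b_j^0=c_j^0=4\nu Ma_j\quad(j\le L),\qquad b^0_{\ell'}=c^0_{\ell'}=2\nu M^2,\qquad b^0_{\ell''}=c^0_{\ell''}=5\nu M^2,$$

$$b^0_\ell=\nu M^2,\qquad c^0_\ell=\nu M^2+C+2\Lambda L .$$

The added masses are positive. Indeed, the earlier groups contribute at most $U<M$ to each total with $j\le L$, and at most $U+12\nu MS<M^2$ to each of the others. The number of groups and the bit lengths of all masses are polynomial in the input size.

In every group $Y(1)\ne0$, so D-monotonicity holds automatically. Every compatible table has $b_k>0$ for all $k$. Its effects are $\tau_k=c_k/(c_k+b_k)$ on the difference scale and $\tau_k=c_k/b_k$ on the RR scale. On either scale, all effects are equal exactly when $c=ob$ for some $o$.

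Write $o=1+\xi/M$. The equation $c=ob$ says that the total change listed in the last column equals $ob^0-c^0$.

Coordinate $\ell'$ forces $\zeta=2\nu M\xi$ in the first extra group, which is feasible exactly when $|\xi|\le S$. Coordinate $\ell''$ forces $-o\zeta=5\nu M\xi$ in the second extra group. This is then feasible because $o\ge1/2$. Together the two extra groups contribute

$$-(2+\xi/M)\,2\nu M\xi+5\nu M\xi=\nu M\xi-2\nu\xi^2$$

to coordinate $\ell$, whose required total is $\nu M\xi-C-2\Lambda L$.

The remaining groups must therefore contribute exactly $y(\xi)$ to coordinates $1,\dots,\ell$. Their possible contributions form the set $\mathcal Z_o$. Thus equality of all effects is compatible with the observed distribution if and only if (A.7) holds, which is if and only if the required cut exists. ∎
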